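\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{Lower bounds for derandomizing cut-and-count by linear dynamic programming}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Lower bounds for derandomizing cut-and-count}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{Pathwidth, Hamiltonian Cycle, Steiner Tree, Derandomization, Support Rank}
\nolinenumbers
\hideLIPIcs

\usepackage{xspace}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\crefname{dfn}{Definition}{Definitions}
\crefname{thm}{Theorem}{Theorems}
\crefname{lem}{Lemma}{Lemmata}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
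\newcommand{\CC}{\mathbb{C}}
\newcommand{\HC}{\textsc{Hamiltonian Cycle}\xspace}
\newcommand{\ST}{\textsc{Steiner Tree}\xspace}
\newcommand{\COL}{\textsc{3-Coloring}\xspace}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
  The fastest known algorithms for connectivity problems on graphs of pathwidth $k$ are randomized. They solve \ST in time $3^k n^{\Oh(1)}$ and \HC in time $(2+\sqrt2)^k n^{\Oh(1)}$. Both are linear dynamic programs that count modulo two, and both need random weights because solutions may cancel each other. Whether such running times can be attained deterministically has been open since the cut-and-count technique appeared in 2011.

  The known way to remove the randomness while keeping the recurrences linear is to move to characteristic zero and give every solution a positive weight. This raises the two bases to $5$ and $6$. However, no lower bound showed that any loss is necessary: the usual arguments, which exhibit triangular submatrices, hold over all fields and therefore cannot go beyond the randomized bounds.

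  We prove that a loss is necessary. Our bounds are unconditional and concern the table size of linear dynamic programs, that is, the width of read-once oblivious algebraic branching programs that follow the decomposition. We show that
  \begin{itemize}
    \item over every field of characteristic zero, the optimal base for \HC is exactly $4$, even if weights of both signs are allowed, and
    \item with positive weights, the base exceeds $3$ for \ST, and it exceeds $2$ for \COL parameterized by cutwidth.
  \end{itemize}
  Hence, none of the three randomized algorithms can be derandomized without loss by positive weights. The question for arbitrary deterministic algorithms remains open.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Many NP-hard problems become tractable when the input graph comes with a path decomposition of small width $k$. Dynamic programming then typically takes time $\Oh^*(\alpha^k)$,\footnote{We write $\Oh^*$ to suppress factors polynomial in the size of the input.} and the base $\alpha$ is governed by the size of the tables. For several central problems the smallest known tables rely on algebraic cancellation, and the resulting algorithms are randomized. We study how much of this saving survives without randomness.

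The main examples are connectivity problems. The cut-and-count technique of Cygan et al.~\cite{CutCount} solves \ST in time $\Oh^*(3^k)$, and Cygan, Kratsch, and Nederlof~\cite{CKN} solve \HC in time $\Oh^*((2+\sqrt2)^k)$. In the same spirit, Jansen and Nederlof~\cite{JN} solve graph coloring in time $\Oh^*(2^k)$ when $k$ is the cutwidth. Each of these algorithms sums a weight over all candidate solutions by means of linear recurrences. Infeasible candidates get weight zero, and random multipliers keep the feasible ones from cancelling. Derandomization was already raised as a problem in~\cite{CutCount}, and no deterministic algorithm is known to match any of the three bounds.

Bodlaender et al.~\cite{BCKN} found two routes to deterministic algorithms. Their rank-based approach prunes the tables by Gaussian elimination, which is not a linear operation on the tables. It has bases $1+2^\omega$ for \ST and $2+2^{\omega/2}$ for \HC, where $\omega$ is the exponent of matrix multiplication. Their determinant approach stays linear: it weights a candidate by the square of a determinant, so that solutions cannot cancel, and has bases $5$ and $6$. It is natural to hope that a better choice of positive weights would recover the randomized bases.

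We show that no such choice exists. By a \emph{program} we mean a dynamic program that follows the given decomposition, updates its table by linear maps, and gives nonzero weight to solutions and zero weight to infeasible candidates; see \cref{dfn:program}. Its \emph{width} is its largest table size. A program may be tailored to the input graph and may use arbitrary field elements. Our first result is tight and needs no assumption on signs.

\begin{thm}\label{thm:hc}
  Let $\FF$ be a field of characteristic zero.
  \begin{itemize}
    \item For every graph and every path decomposition of it of width $k$, there is a program over $\FF$ for \HC of width at most $4^{k+1}$.
    \item For every $k$ divisible by $16$, there is a graph on $3k+2$ vertices with a path decomposition of width $k+1$ for which every program over $\FF$ for \HC has width at least $4^k/k^8$.
  \end{itemize}
\end{thm}

Thus the base $2+\sqrt2$, which is attained in characteristic two, is out of reach in characteristic zero, with or without randomness. For the other two problems we have to use the signs. Call a real program \emph{positive} if none of its weights is negative.

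\begin{thm}\label{thm:positive}
  For infinitely many $k$, there are instances with $\Oh(k^2)$ vertices on which every positive program has width
  \begin{itemize}
    \item at least $4^k/k^8$ for \HC, along a path decomposition of width $k+1$,
    \item $\Omega(3.0007^k)$ for \ST, along a path decomposition of width $k+1$,
    \item $\Omega(2.003^k)$ for \COL, along a linear layout of cutwidth $k$.
  \end{itemize}
\end{thm}

\Cref{table:bases} compares these bounds with the known programs. The last two constants are small and not optimized; their role is to show that the base itself must grow. Positivity is a natural requirement here, since \cref{lem:counts} shows that it is forced whenever a deterministic algorithm keeps only a fixed linear image of the numbers of partial solutions in each state.

\begin{table}[h]
  \centering
  \begin{tabular}{ll|ccc}
    Problem & Parameter & Randomized & Positive, lower bound & Positive, upper bound \\
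    \hline
    \HC  & pathwidth & $2+\sqrt2$ \cite{CKN} & $4$      & $6$ \cite{BCKN} \\
    \ST  & pathwidth & $3$ \cite{CutCount}   & $3.0007$ & $5$ \cite{BCKN} \\
    \COL & cutwidth  & $2$ \cite{JN}         & $2.003$  & $3$ (trivial)
  \end{tabular}
  \caption{Bases of the width of linear dynamic programs. The lower bounds are proved here.}
  \label{table:bases}
\end{table}

These results settle the derandomization question for positive programs only. They say nothing about nonlinear steps such as Gaussian elimination, or about an explicit construction of good multipliers. No width lower bound could rule out the latter, because good multipliers always exist.

\subparagraph*{Further Related Work.}
The closest work is that of Curticapean, Lindzey, and Nederlof~\cite{CLN}. They determined the real rank of the \emph{matchings connectivity matrix} $H_n$, the $0/1$-matrix that records which pairs of perfect matchings on $n$ points form a Hamiltonian cycle. This rank is $4^n$ up to polynomial factors, whereas the rank modulo two is $2^{n/2-1}$~\cite{CKN}. Their result governs \emph{counting}, where each solution has weight one. A decision algorithm may choose the nonzero entries freely, so the relevant quantity is the \emph{support rank}, also known as nondeterministic rank~\cite{deWolf}. To our knowledge, the best previous lower bound on the support rank of $H_n$ was $2^{n/2-1}$, from~\cite{CKN}. We show that in characteristic zero it is $2^n$ up to polynomial factors.

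Programs without any cancellation are much weaker than positive programs, whose recurrences may subtract. Lower bounds for them follow from rectangle covers; see Raz and Spieker~\cite{RS}, Kluk and Nederlof~\cite{KN}, and Zhang~\cite{Zhang}. Nederlof et al.~\cite{NPSW} study how many random bits are needed to isolate a solution on decomposable graphs. For \textsc{$k$-Path}, squared determinants were used by Brand, Dell, and Husfeldt~\cite{BDH}, and Pratt~\cite{Pratt} introduced a nonnegative support version of Waring rank. For that problem, Nederlof~\cite{Ned} brought the deterministic base down to $2+o(1)$. Finally, most optimality results for pathwidth assume the Strong Exponential-Time Hypothesis. The subexponential algorithms for 3-SAT announced in October 2026~\cite{ETHa,ETHb} give an additional reason to look for unconditional bounds.

\section{Technical Overview}

We sketch the ideas behind \cref{thm:hc,thm:positive} and say where they come from.

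\subsection{Algorithmic Techniques}

\subparagraph*{Width and Rank.}
Cut the decomposition at some point and arrange the weights in a matrix, with the choices made before the cut as rows and the remaining choices as columns. By a theorem of Nisan~\cite{Nisan}, the best width for given weights is the largest rank of such a matrix. The problem prescribes only which entries vanish, so both our upper and our lower bounds are statements about support rank.

\subparagraph*{A Single Determinant.}
The upper bound in \cref{thm:hc} uses the determinant of Bodlaender et al.~\cite{BCKN} without squaring it. In its Laplace expansion, only a vertex with one solution edge on each side of the cut has a choice of side. This gives four states per vertex.

\subsection{Lower Bound Approach}

\subparagraph*{Scaling and Averaging.}
A matrix with a prescribed support can have entries of very different magnitudes. We rescale rows and columns so that the squared absolute values form a doubly stochastic matrix $Q$. Scaling was used for rank lower bounds by Forster~\cite{Forster} and, in this form, by Barak et al.~\cite{BDWY}. We then show that the trace norm of $Q$ is at most the rank of the original matrix. This inequality is a relative of the realignment criterion in quantum information~\cite{Rudolph}. Unlike rank, the trace norm is convex, so we may average $Q$ over the symmetries of its support. The average is a multiple of $H_n$, whose spectrum is known.

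\subparagraph*{Using the Signs.}
For \COL, the relevant support is that of the $m$-th Kronecker power of the $3\times3$ inequality matrix, and signed matrices of rank $2^m$ exist. Suppose that a nonnegative matrix had nearly this rank. After scaling it and discarding some rows and columns, its entries are at most about $(2/3)^m$, while its trace norm is still about $2^m$. This forces nearly as many weighted $4$-cycles as in a union of all-ones blocks of side $(3/2)^m$. The $4$-cycles through a fixed entry correspond to disjoint pairs of subsets of $[m]$. Two set families of size much larger than $\sqrt2^{\,m}$ have few disjoint pairs, a phenomenon studied by Alon and Frankl~\cite{AF}. Since $3/2>\sqrt2$, we obtain a contradiction.

\subparagraph*{Transfer to Connectivity.}
Two edges of a triangle connect its vertices exactly if they are different. Hence, the inequality matrix occurs in \ST. We embed enough of its powers to account for the whole base $3$, so that any gain on the inequality matrix pushes the base above $3$.

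\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. The all-ones and identity matrices are $J$ and $I$, and $A^{\otimes m}$ is a Kronecker power.

\paragraph*{Graph Notation}
Graphs are finite and simple. A \emph{path decomposition} of $G=(V,E)$ is a sequence of vertex sets, called \emph{bags}, such that each edge lies in a bag and each vertex lies in a nonempty interval of bags. Its width is the largest bag size minus one. An order of $E$ \emph{follows} the decomposition if it arises by assigning each edge to a bag containing it and listing the edges bag by bag. For a prefix of such an order, the \emph{boundary} is the set of vertices incident with an edge in the prefix and with an edge outside it. The boundary is contained in a bag. A \emph{linear layout} is an order of $V$, and its \emph{cutwidth} is the largest number of edges leaving a prefix.

\paragraph*{Matrix Norms and Scaling}
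The \emph{trace norm} $\|A\|_*$ is the sum of the singular values of $A$, and $\|A\|_F$ is the Frobenius norm. The trace norm is a norm and is invariant under permuting rows and columns. It satisfies $\|UV^*\|_*\le\|U\|_F\|V\|_F$, and $\sum_{x,y}A[x,y]R[x,y]\le\|A\|_*$ for real $A$ and orthogonal $R$. The singular values of a doubly stochastic matrix are at most $1$.

\begin{lem}[Sinkhorn and Knopp~\cite{SK}]\label{lem:scaling}
  Let $A$ be a nonnegative square matrix with the same positive number of nonzero entries in every row and column. Then $D_1AD_2$ is doubly stochastic for some positive diagonal matrices $D_1,D_2$.
\end{lem}

The condition in~\cite{SK} is that every nonzero entry lies on a positive diagonal. It holds here because a regular bipartite graph decomposes into perfect matchings.

\subsection{Linear Dynamic Programs}

A \emph{candidate} is a sequence $s\in\Sigma^m$ of decisions. For \HC and \ST, we decide for each edge whether to take it, in an order that follows the path decomposition. For \COL, we choose the colors of the vertices in the order of the layout.

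The \emph{solutions} of \HC and \COL are the Hamiltonian cycles and the proper colorings, and all other candidates are \emph{infeasible}. For \ST, the solutions are the inclusion-minimal edge sets that connect the terminals, and the infeasible candidates are the edge sets that do not connect them. We impose no condition on the remaining edge sets, which only strengthens the lower bound.

\begin{dfn}\label{dfn:program}
  A \emph{program} over a field $\FF$ consists of matrices $T_i(a)\in\FF^{D_i\times D_{i-1}}$ for $i\in[m]$ and $a\in\Sigma$, where $D_0=D_m=1$, such that the \emph{weight}
  \[ w(s)=T_m(s_m)\cdots T_1(s_1) \]
  is nonzero for every solution and zero for every infeasible candidate. Its \emph{width} is $\max_i D_i$. It is \emph{positive} if $\FF=\mathbb R$ and $w(s)\ge0$ for all $s$.
\end{dfn}

Given multipliers $x_{i,a}$, the recurrence $t_i=\sum_a x_{i,a}T_i(a)\,t_{i-1}$ with $t_0=1$ computes $\sum_s w(s)\prod_i x_{i,s_i}$ using tables of size $D_i$. For a general program, one detects a solution by drawing the multipliers at random from a large enough extension field. For a positive program, it suffices to use the multiplier $1$ for the permitted decisions and $0$ for the others. The matrices of a positive program may have negative entries.

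The \emph{$i$-th flattening} of $w\colon\Sigma^m\to\FF$ is the matrix with rows $\Sigma^i$, columns $\Sigma^{m-i}$, and entries $w(s's'')$.

\begin{lem}[Nisan~\cite{Nisan}]\label{lem:nisan}
  The least width with which a nonzero function $w$ can be written as a matrix product as in \cref{dfn:program} equals the largest rank of a flattening of $w$.
\end{lem}

\subsection{Support Rank}

\begin{dfn}
  For a $0/1$-matrix $A$, let $\srk_\FF(A)$ be the least rank of a matrix over $\FF$ whose nonzero entries are in the same positions as those of $A$. Let $\srk_+(A)$ be the least rank of a nonnegative real matrix with this property.
\end{dfn}

The quantity $\srk_+$ refers to ordinary rank; it is not the nonnegative rank. Both quantities are additive over the blocks of a block diagonal matrix. We have $\srk_\CC\le\srk_+$. We also have $\srk_\CC\le\srk_\FF$ if $\FF$ has characteristic zero, because the entries of a matrix generate a subfield that embeds into $\CC$.

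The next lemma explains the role of positivity. Think of $P$ as the states of partial solutions, of $Q$ as the states of their extensions, and of $A$ as the compatibility matrix. An algorithm stores $\Phi c$, where $c$ counts the partial solutions in each state, and may decode this table in any way.

\begin{lem}\label{lem:counts}
  Let $A\in\{0,1\}^{P\times Q}$ and $\Phi\in\QQ^{D\times P}$. Suppose that, for $c\in\NN^P$ and $q\in Q$, the pair $(\Phi c,q)$ determines whether $\sum_p c_pA[p,q]>0$. Then $D\ge\srk_+(A)$.
\end{lem}

\begin{proof}
  Fix $q$ and let $P_q=\{p:A[p,q]=1\}$. Suppose that the restriction of some $z\in\ker\Phi$ to $P_q$ is nonnegative and nonzero. Scale $z$ to be integral and write $z=c-c'$, where $c$ and $c'$ are its positive and negative parts. Then $\Phi c=\Phi c'$, although $c$ has a nonzero entry in $P_q$ and $c'$ has none. This contradicts the assumption.

  By Stiemke's theorem of the alternative, some vector that is strictly positive on $P_q$ is therefore orthogonal to the restrictions of all vectors in $\ker\Phi$. Extended by zeros, it lies in the row space of $\Phi$. These vectors, one for each $q$, are the columns of a nonnegative matrix of rank at most $D$ with the same support as $A$.
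\end{proof}

All our lower bounds are proved by bounding the support rank of a compatibility matrix, so they apply to such tables as well.

\section{Dynamic Programming Algorithms}

In this section we give the upper bound of \cref{thm:hc}. We also restate the known randomized algorithms as programs, to confirm that they lie in the model to which our lower bounds refer.

\subsection{Hamiltonian Cycle}

\begin{lem}\label{lem:hc_upper}
  Along a path decomposition of width $k$, there is a program for \HC of width at most $4^{k+1}$ over every field.
\end{lem}

\begin{proof}
  Fix a vertex $r$, orient the edges arbitrarily, and let $B$ be the signed incidence matrix with the row of $r$ removed. If all vertices have degree two in $S\subseteq E$, let $S^-$ be $S$ without its first edge at $r$, and let $w(S)$ be the determinant of the columns $S^-$ of $B$, taken in edge order. Otherwise, let $w(S)=0$. The determinant is $\pm1$ if $S^-$ is a spanning tree and $0$ otherwise. Hence, $w(S)\ne0$ exactly if $S$ is a Hamiltonian cycle.

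  Consider a prefix with boundary $X$, and split $S$ accordingly into a left part $S_L$ and a right part $S_R$. Let $d\colon X\to\{0,1,2\}$ record the degrees in $S_L$. Once $d$ is fixed, the degree conditions split into a condition on $S_L$ and a condition on $S_R$. Each part also determines whether it contains the removed edge; write $S_L^-$ and $S_R^-$ for what remains. Laplace expansion gives
  \[ w(S)=\sum_{Y\subseteq V\setminus\{r\},\;|Y|=|S_L^-|}\varepsilon_Y\,\det B[Y,S_L^-]\;\det B[V\setminus(Y\cup\{r\}),S_R^-], \]
  where the sign $\varepsilon_Y$ depends only on $Y$. A term vanishes if $Y$ contains a vertex of degree zero in $S_L$, or if it omits a vertex other than $r$ of degree zero in $S_R$. So $Y$ is determined by $d$ and by $Y\cap d^{-1}(1)$. The flattening is therefore a sum of at most $\sum_d2^{|d^{-1}(1)|}=4^{|X|}$ matrices of rank at most one, and \cref{lem:nisan} applies.
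\end{proof}

Over $\FF_2$, give every Hamiltonian cycle weight one. The flattening then splits into one block for each $d$. If $n=|d^{-1}(1)|>0$, the block arises from $H_n$ by deleting and repeating rows and columns and by adding zero ones. If $n=0$, its rank is at most one. As $H_n$ has rank $2^{n/2-1}$ over $\FF_2$~\cite{CKN}, the width is at most $(2+\sqrt2)^{k+1}$.

\subsection{Steiner Tree and 3-Coloring}

For \ST, fix a terminal $r$. Following~\cite{CutCount}, let $w(S)\in\FF_2$ count the maps $\varphi\colon V\to\{0,L,R\}$ with $\varphi(r)=L$, with $\varphi(t)\neq0$ for all terminals $t$, and with $\varphi(u)=\varphi(v)\ne0$ for all $uv\in S$. A component of $(V,S)$ that avoids $r$ contributes a factor $2$ if it contains an edge or a terminal, and a factor $3$ otherwise. So $w$ is one on solutions and zero on infeasible candidates. Fixing $\varphi$ on the boundary makes the count factorize, which gives width at most $3^{k+1}$.

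For \COL, Jansen and Nederlof~\cite{JN} use the weight $\prod_{uv\in E}(s_u-s_v)$. Each edge across a cut contributes a factor of rank two, so the width is at most $2^k$.

\section{Lower Bounds}

\subparagraph*{Construction Principle.}
Each instance has a left and a right half that meet in a cut of size about $k$. We select partial candidates in both halves such that every union of a left and a right one is a solution or is infeasible. Let $A$ be the $0/1$-matrix that records which unions are solutions. The corresponding submatrix of the flattening has the same support as $A$. By \cref{lem:nisan}, every program over $\FF$ has width at least $\srk_\FF(A)$, and every positive program has width at least $\srk_+(A)$.

\subsection{Hamiltonian Cycle}

We first bound the support rank of the matchings connectivity matrix and then build the graph.

\subsubsection{The Matchings Connectivity Matrix}

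\begin{lem}\label{lem:energy}
  Let $H$ be the adjacency matrix of a $\Delta$-regular graph, $\Delta\ge1$, whose automorphism group is transitive on ordered pairs of adjacent vertices. Then $\srk_\CC(H)\ge\|H\|_*/\Delta$.
\end{lem}

\begin{proof}
  Let $N$ be a complex matrix of rank $r$ with the same support as $H$, and put $Q[x,y]=|N[x,y]|^2$. By \cref{lem:scaling}, we may multiply the rows and columns of $N$ by positive numbers so that $Q$ is doubly stochastic.

  Take a singular value decomposition $N[x,y]=\sum_{i=1}^r\sigma_ia_i(x)\overline{b_i(y)}$ with orthonormal families $(a_i)$ and $(b_i)$. Define matrices with columns indexed by $[r]^2$ by
  \[ U[x,(i,j)]=\sqrt{\sigma_i\sigma_j}\,a_i(x)\overline{a_j(x)},\qquad
     V[y,(i,j)]=\sqrt{\sigma_i\sigma_j}\,b_i(y)\overline{b_j(y)} . \]
  Then $Q=UV^*$. Row $x$ of $Q$ sums to one, which says that $\sum_i\sigma_i^2|a_i(x)|^2=1$. By the Cauchy--Schwarz inequality, the squared length of row $x$ of $U$ is
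  \[ \Big(\sum_i\sigma_i|a_i(x)|^2\Big)^2\le\Big(\sum_i\sigma_i^2|a_i(x)|^2\Big)\Big(\sum_i|a_i(x)|^2\Big)=\sum_i|a_i(x)|^2 . \]
  Summing over $x$ gives $\|U\|_F^2\le r$. The column sums give $\|V\|_F^2\le r$ in the same way. Hence, $\|Q\|_*\le r$.

  Now average the images of $Q$ under all automorphisms of the graph. The average is doubly stochastic, vanishes outside the support of $H$, and is constant on this support by transitivity. It therefore equals $H/\Delta$. The triangle inequality yields $\|H/\Delta\|_*\le\|Q\|_*\le r$.
\end{proof}

For even $n\ge4$, the rows and columns of $H_n$ are the perfect matchings of $[n]$, and $H_n[M,M']=1$ if $M\cup M'$ is a Hamiltonian cycle. We use its known spectrum. For a partition $\lambda$, let $2\lambda$ be the partition with all parts doubled, and let $f^\lambda$ be the number of standard Young tableaux of shape $\lambda$. The box in row $i$ and column $j$ is denoted $(i,j)$.

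\begin{thm}[\cite{HW,ZJ}; see also~\cite{CLN}]\label{thm:spectrum}
  Consider the matrix indexed by the perfect matchings of $[n]$ whose entry at $(M,M')$ is $\theta^{c}$, where $c$ is the number of components of $M\cup M'$. It has one eigenspace of dimension $f^{2\lambda}$ for every partition $\lambda$ of $n/2$. These spaces do not depend on $\theta$, and the corresponding eigenvalue is $\prod_{(i,j)\in\lambda}(\theta+2j-i-1)$.
\end{thm}

The matrix $H_n$ is the coefficient of $\theta^1$. Its eigenvalues are thus
\[ \eta_\lambda=\prod_{(i,j)\in\lambda,\ (i,j)\ne(1,1)}(2j-i-1), \]
and its row sum is $\Delta=2^{n/2-1}(n/2-1)!$.

\begin{lem}\label{lem:matchings}
  If $n$ is divisible by $8$, then $\srk_\CC(H_n)\ge2^n/n^7$.
\end{lem}

\begin{proof}
  The permutations of $[n]$ act transitively on the ordered pairs of matchings that form a Hamiltonian cycle, so \cref{lem:energy} applies. Since $H_n$ is symmetric, $\|H_n\|_*\ge f^{2\lambda}|\eta_\lambda|$ for every $\lambda$. Write $n=8a$ and choose $\lambda=(a,a,1^{2a})$.

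  The first two rows of $\lambda$ contribute $(2a-2)!$ to $|\eta_\lambda|$, and the other rows contribute $(2a+1)!$. Hence,
  \[ \frac{|\eta_\lambda|}{\Delta}=\frac{(2a-2)!\,(2a+1)!}{2^{4a-1}(4a-1)!}=\frac{1}{2^{4a-1}\binom{4a-1}{2a-2}}\ge2^{-n}. \]

  The shape $2\lambda=(2a,2a,2^{2a})$ consists of a $2\times2$ corner, a $2\times(2a-2)$ rectangle to its right, and a $2a\times2$ rectangle below it. The hook lengths in the corner have product $(4a+1)(4a)^2(4a-1)\le(n/2)^4$. Those in the two rectangles have product $(2a-1)!\,(2a-2)!\,(2a+1)!\,(2a)!\le((2a)!)^4$. The hook length formula gives
  \[ f^{2\lambda}\ge\frac{(8a)!}{((2a)!)^4\,(n/2)^4}\ge\frac{4^n}{(n+1)^3(n/2)^4}\ge\frac{4^n}{n^7}. \]
  Multiplying the two estimates proves the lemma.
\end{proof}

The determinant from \cref{lem:hc_upper}, applied with $d\equiv1$, shows that $\srk_\CC(H_n)\le2^n$. So \cref{lem:matchings} is tight up to the polynomial factor.

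\subsubsection{Complete Construction}

\subparagraph*{Setup.}
Let $k$ be divisible by $16$. The graph $G$ has vertices $b_1,\dots,b_k$ and two cliques $L=\{\ell_0,\dots,\ell_k\}$ and $L'=\{\ell'_0,\dots,\ell'_k\}$. Each $b_i$ is adjacent to $\ell_{i-1},\ell_i,\ell'_{i-1},\ell'_i$. The \emph{left} edges are those with an end in $L$, and the others are the \emph{right} edges.

Take the bags $\{b_1,\dots,b_i,\ell_{i-1},\dots,\ell_k\}$ for $i=1,\dots,k$, followed by the corresponding bags for $L'$ in reverse order. This is a path decomposition of width $k+1$. In every edge order that follows it, the left edges precede the right edges.

A \emph{state} is a pair $(d,M)$, where $d\colon[k]\to\{0,1,2\}$ takes the value $1$ exactly $k/2$ times and $M$ is a perfect matching of $d^{-1}(1)$.

\begin{lem}\label{lem:realize}
  For every state $(d,M)$, some set of left edges forms disjoint paths that cover $L$, in which each $b_i$ has degree $d(i)$, and whose ends are the pairs $\{b_i,b_j\}$ with $\{i,j\}\in M$.
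\end{lem}

\begin{proof}
  Take the edge $b_i\ell_i$ if $d(i)\ge1$, and also the edge $\ell_{i-1}b_i$ if $d(i)=2$. These edges split $L\cup\{b_i:d(i)\ge1\}$ into subpaths of $\ell_0b_1\ell_1\cdots b_k\ell_k$, some of which may be single vertices. Each subpath ends in $L$, and it starts either in $L$ or at some $b_i$ with $d(i)=1$.

  For each $\{i,j\}\in M$, join the last vertices of the subpaths starting at $b_i$ and $b_j$ by an edge of the clique $L$. Then replace one of these edges by a detour through all subpaths that start in $L$, again using clique edges.
\end{proof}

\begin{proof}[Proof of \cref{thm:hc}]
  The upper bound is \cref{lem:hc_upper}. For the lower bound, use \cref{lem:realize} and its mirror image to choose one left and one right edge set for every state. The union of the left set for $(d,M)$ and the right set for $(d',M')$ is a Hamiltonian cycle exactly if $d+d'\equiv2$ and $M\cup M'$ is a single cycle. After reordering its columns, the matrix $A$ is thus block diagonal, with one copy of $H_{k/2}$ for each of the $\binom{k}{k/2}2^{k/2}$ functions $d$. By \cref{lem:matchings},
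  \[ \srk_\FF(A)\ge\srk_\CC(A)\ge\binom{k}{k/2}2^{k/2}\cdot\frac{2^{k/2}}{(k/2)^7}\ge\frac{4^k}{(k+1)(k/2)^7}\ge\frac{4^k}{k^8}.\qedhere \]
\end{proof}

\subsection{3-Coloring}

Let $K_m=(J-I)^{\otimes m}$, where $J$ and $I$ are $3\times3$ matrices. Its rows and columns are indexed by $[3]^m$, and $K_m[x,y]=1$ exactly if $x_i\ne y_i$ for all $i$. We need the following estimate for disjoint pairs, which is proved in \cref{sec:pairs}. Here $\|f\|_p=(\sum_\alpha f(\alpha)^p)^{1/p}$.

\begin{lem}\label{lem:pairs}
  Let $C=2.14^{1/6}$. All nonnegative functions $f,g$ on the subsets of $[m]$ satisfy
  \[ \sum_{\alpha\cap\beta=\emptyset}f(\alpha)g(\beta)\le C^m\|f\|_{6/5}\|g\|_{6/5}. \]
\end{lem}

\begin{lem}\label{lem:inequality}
  For all $m\ge1$, we have $\srk_+(K_m)\ge2.003^m/3$.
\end{lem}

\begin{proof}
  Let $N$ be a nonnegative matrix of rank $r$ with the same support as $K_m$, and let $n=3^m$. By \cref{lem:scaling}, we may assume that $N$ is doubly stochastic.

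  \emph{Removing large entries.}
  Let $\Pi$ and $\Pi'$ be the orthogonal projections onto the column space and the row space of $N$. Then $N=\Pi N\Pi'$, and $N$ has operator norm at most one. With $e_x$ denoting a unit vector, this gives
  \[ N[x,y]\le\|\Pi e_x\|_2\,\|\Pi'e_y\|_2=\sqrt{\Pi[x,x]\,\Pi'[y,y]}. \]
  Put $\mu=4r/n$. Both projections have nonnegative diagonal and trace $r$, so each has at most $n/4$ diagonal entries larger than $\mu$. Let $M$ arise from $N$ by setting the corresponding rows and columns to zero. Then $M$ has rank at most $r$, its entries lie in $[0,\mu]$, its row and column sums are at most $1$, and its total sum is at least $n/2$.

  \emph{Many $4$-cycles.}
  The matrix $R=(\frac23J-I)^{\otimes m}$ is orthogonal and equals $(2/3)^m$ on the support of $K_m$. Hence,
  \[ \|M\|_*\ge\sum_{x,y}M[x,y]R[x,y]\ge(2/3)^m\cdot n/2=2^{m-1}. \]
  At most $r$ singular values of $M$ are nonzero, so the power mean inequality gives
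  \begin{equation}\label{eq:many}
    \tr\big((MM^T)^2\big)\ge\frac{\|M\|_*^4}{r^3}\ge\frac{16^m}{16\,r^3}.
  \end{equation}

  \emph{Few $4$-cycles.}
  We expand
  \[ \tr\big((MM^T)^2\big)=\sum_{x,y}M[x,y]\sum_{x',y'}M[x',y]\,M[x,y']\,M[x',y']. \]
  Fix $x,y$ with $K_m[x,y]=1$, and let $z_i$ be the color different from $x_i$ and $y_i$. If $K_m[x',y]=1$, then $x'_i\in\{x_i,z_i\}$ for all $i$, so $x'$ is determined by $\alpha=\{i:x'_i=z_i\}$. Likewise, each $y'$ with $K_m[x,y']=1$ is determined by $\beta=\{i:y'_i=z_i\}$. For such $x'$ and $y'$, we have $K_m[x',y']=1$ exactly if $\alpha\cap\beta=\emptyset$.

  Put $f(\alpha)=M[x',y]$ and $g(\beta)=M[x,y']$. Both functions are bounded by $\mu$ and have sum at most $1$, so $\|f\|_{6/5}$ and $\|g\|_{6/5}$ are at most $\mu^{1/6}$. Using $M[x',y']\le\mu$ and \cref{lem:pairs}, the inner sum is at most $C^m\mu^{4/3}$. Therefore,
  \begin{equation}\label{eq:few}
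    \tr\big((MM^T)^2\big)\le nC^m\mu^{4/3}=4^{4/3}\,r^{4/3}\,3^{-m/3}\,C^m .
  \end{equation}

  Combining \eqref{eq:many} and \eqref{eq:few} and taking sixth powers, we obtain
  \[ r^{26}\ge2^{-40}\Big(\frac{2^{24}\cdot9}{2.14}\Big)^m=2^{-40}\,2^{26m}\Big(\frac{2.25}{2.14}\Big)^m . \]
  The claim follows from $2^{40}<3^{26}$ and $1.0015^{26}<1.05<2.25/2.14$.
\end{proof}

Now take $k$ disjoint edges $u_iv_i$ with the layout $u_1,\dots,u_k,v_1,\dots,v_k$, which has cutwidth $k$. At the middle of the layout we have $A=K_k$. So every positive program for \COL along this layout has width at least $2.003^k/3$.

\subsection{Steiner Tree}

\subparagraph*{Setup.}
Let $k=12a$, let $B=\{b_1,\dots,b_k\}$, and let $r$ be a further vertex. The left half of the graph contains a path of length two between every two vertices of $B\cup\{r\}$. We call these paths \emph{links}. It also contains, for each $i\in[k]$, a vertex $p_i$ adjacent to $b_i$ and $r$. The right half is a copy of the left half that shares only $B\cup\{r\}$ with it. The terminals are $r$ and the vertices $p_i$ of both halves.

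For every vertex $v\notin B\cup\{r\}$, take the bag $B\cup\{r,v\}$, listing the left half first. This is a path decomposition of width $k+1$, and the graph has $\Oh(k^2)$ vertices.

\subparagraph*{States.}
A \emph{state} is a triple $(U,\tau,x)$ of the following kind. The set $U\subseteq B$ has size $8a$. We split it into $4a$ pairs in the order of the indices. The $j$-th pair forms a triple together with $r$, and we number the three links inside this triple by $1,2,3$, in the same way in both halves. The function $\tau\colon[4a]\to\{0,1,2\}$ takes the values $0,1,2$ exactly $a,2a,a$ times, respectively. Finally, $x\in[3]^{\tau^{-1}(1)}$.

The \emph{left set} of this state contains the edge $p_ib_i$ for $b_i\in U$ and the edge $p_ir$ for $b_i\notin U$. In the $j$-th triple, it contains no link if $\tau(j)=0$, link number $x_j$ if $\tau(j)=1$, and the two links at $r$ if $\tau(j)=2$. The \emph{right set} is defined in the same way in the right half, with the roles of $\tau(j)=0$ and $\tau(j)=2$ exchanged. Each of the two sets contains exactly $4a$ links.

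\begin{lem}\label{lem:steiner}
  The union of the left set of $(U,\tau,x)$ and the right set of $(U',\tau',y)$ is a solution if $U=U'$, $\tau=\tau'$, and $x_j\ne y_j$ for all $j\in\tau^{-1}(1)$. Otherwise, it is infeasible.
\end{lem}

\begin{proof}
  Every vertex of $U\cup U'$ has a terminal attached to it as a leaf, and all other terminals $p_i$ are attached to $r$. So the union connects the terminals exactly if its $8a$ links connect $U\cup U'\cup\{r\}$.

  If $U\ne U'$, this set has at least $8a+2$ vertices, and there are too few links. Let $U=U'$. Different triples share only $r$, so each triple must be connected by its own links, of which there are $\tau(j)+2-\tau'(j)$. If $\tau\ne\tau'$, then $\tau(j)<\tau'(j)$ for some $j$, because both functions have the same sum. That triple has too few links. If $\tau=\tau'$, the triples with $\tau(j)\ne1$ are connected, and a triple with $\tau(j)=1$ is connected exactly if $x_j\ne y_j$.

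  When all triples are connected, the union is a tree all of whose leaves are terminals. It is therefore inclusion-minimal.
\end{proof}

\begin{proof}[Proof of \cref{thm:positive}]
  The first item follows from \cref{thm:hc}, and the third was shown after \cref{lem:inequality}. For \ST, \cref{lem:steiner} shows that $A$ is block diagonal with one copy of $K_{2a}$ for every pair $(U,\tau)$. The numbers of choices for $U$ and $\tau$ satisfy
  \[ \binom{12a}{8a}\ge\frac{3^{12a}}{2^{8a}(12a+1)}
     \qquad\text{and}\qquad
     \frac{(4a)!}{a!\,(2a)!\,a!}\ge\frac{4^{4a}}{2^{2a}(4a+1)^2}, \]
  as one sees from the largest terms in the expansions of $(1+2)^{12a}$ and $(1+2+1)^{4a}$. By \cref{lem:inequality},
  \[ \srk_+(A)\ge\frac{3^{12a}\,(2.003/2)^{2a}}{3(12a+1)(4a+1)^2}=\Omega\big(k^{-3}(3\cdot1.0015^{1/6})^k\big). \]
  Since $3\cdot1.0015^{1/6}>3.0007$, the proof is complete.
\end{proof}

\section{Conclusion and Open Problems}

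We have shown that positive weights cannot replace the randomness in the algorithms for \HC, \ST, and \COL without increasing the base. For \HC, the loss already occurs on moving to characteristic zero, where we determined the optimal base to be $4$.

For positive programs, all three intervals in \cref{table:bases} remain open. In particular, we do not know whether positive programs for \HC need a base larger than $4$. Our argument for \ST uses only triples of vertices, and larger groups might give a much better constant. It would also be interesting to determine the support rank of $H_n$ in odd characteristic, where norms are not available.

The main question is still whether some deterministic algorithm attains the randomized bases. By \cref{lem:counts}, its tables cannot be a fixed linear image of the numbers of partial solutions. Faster ways to prune the tables and explicit constructions of good multipliers both remain possible.

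\appendix
\section{An Inequality for Disjoint Pairs}
\label{sec:pairs}

We prove \cref{lem:pairs}, starting with an inequality in two variables.

\begin{lem}\label{lem:twopoint}
  For all $a,b\ge0$, we have $(a+b)^6+a^6\le2.14\,(a^{6/5}+b^{6/5})^5$.
\end{lem}

\begin{proof}
  The case $a=0$ is clear. By homogeneity, we may assume that $a=1$ and $b=s^5$ with $s\ge0$. The left side is then
  \[ 2+6s^5+15s^{10}+20s^{15}+15s^{20}+6s^{25}+s^{30}. \]
  The weighted inequality of arithmetic and geometric means gives
  \begin{align*}
    6s^5&\le(2/3)^5+7.5\,s^6, & 15s^{10}&\le3.2\,s^6+12.5\,s^{12}, & 20s^{15}&\le\tfrac{80}{9}s^{12}+\tfrac{45}{4}s^{18},\\
    15s^{20}&\le10\,s^{18}+5\,s^{24}, & 6s^{25}&\le5\,s^{24}+s^{30}.
  \end{align*}
  So the left side is at most
  \[ 2.14+10.7\,s^6+21.4\,s^{12}+21.25\,s^{18}+10\,s^{24}+2\,s^{30}. \]
  Comparing coefficients shows that this is at most $2.14\,(1+s^6)^5$.
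\end{proof}

\begin{proof}[Proof of \cref{lem:pairs}]
  We use induction on $m$. The case $m=0$ is trivial. For $m\ge1$, define $f_0(\alpha)=f(\alpha)$ and $f_1(\alpha)=f(\alpha\cup\{m\})$ for $\alpha\subseteq[m-1]$, and define $g_0,g_1$ likewise. Let $a,b,c,d$ be the $6/5$-norms of $f_0,f_1,g_0,g_1$, respectively.

  In a disjoint pair, at most one of the two sets contains $m$. By the induction hypothesis, the sum is therefore at most $C^{m-1}(ac+bc+ad)$. H\"older's inequality and \cref{lem:twopoint} give
  \[ (a+b)c+ad\le\big((a+b)^6+a^6\big)^{1/6}\big(c^{6/5}+d^{6/5}\big)^{5/6}\le C\,\|f\|_{6/5}\|g\|_{6/5}.\qedhere \]
\end{proof}

\end{document}
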